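\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\IDP}{\textsc{Induced Disjoint Paths}}
\newcommand{\DP}{\textsc{Disjoint Paths}}

\begin{document}

\title{Induced Disjoint Paths in Claw-Free Graphs without the Structure Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given a graph and $k$ pairs of vertices, the \IDP{} problem asks for paths that join the pairs and that neither meet nor touch, except at their ends. Golovach, Paulusma and van Leeuwen proved that on claw-free graphs this problem is fixed-parameter tractable in $k$. Their proof rests on the Chudnovsky--Seymour structure theory of claw-free graphs. We give a short, elementary proof. If the pairs are disjoint, then one local rule for deleting vertices leaves what is essentially a line graph, and this gives a polynomial-time reduction to the ordinary \DP{} problem. Pairs with common ends, which the theorem also allows, are reduced to this case with at most $17^k$ guesses. The only result that we use without proof is the Robertson--Seymour algorithm for \DP.
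\end{abstract}

\section{Introduction}\label{s-intro}

In the \DP{} problem we are given a graph with $k$ \emph{terminal pairs} $(s_i,t_i)$, and we must decide whether the pairs can be joined by vertex-disjoint paths. Robertson and Seymour~\cite{RS95} showed that this takes cubic time for every fixed $k$. We consider the variant in which edges between different paths are forbidden as well. Such paths are called \emph{mutually induced}; Section~\ref{s-pre} gives the exact definition, which makes an exception for the ends of the paths.

\medskip\noindent
\IDP\\
\emph{Instance:} a graph $G$ and terminal pairs $(s_1,t_1),\ldots,(s_k,t_k)$.\\
\emph{Question:} are there mutually induced paths $P_1,\ldots,P_k$ with $P_i$ from $s_i$ to $t_i$?

\medskip\noindent
On general graphs this problem is \textsf{NP}-complete already for $k=2$~\cite{Bi91,Fe89}. Our subject is its restriction to \emph{claw-free} graphs, those with no induced $K_{1,3}$.

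\subsection{Known Results for Claw-Free Graphs}

Fiala, Kami\'nski, Lidick\'y and Paulusma~\cite{FKLP12} solved the problem on $n$-vertex claw-free graphs in $n^{O(k)}$ time. They guess the paths near the terminals, pass to a quasi-line graph, and apply the characterization of quasi-line graphs by Chudnovsky and Seymour~\cite{CS05}.

Golovach, Paulusma and van Leeuwen~\cite{GPV15} then proved that the problem is fixed-parameter tractable in $k$. After removing twins and proper W-joins, they decompose the graph into strips, using an algorithmic form~\cite{HMVW11} of the structure theorem for claw-free graphs. A long case analysis of the positions of the terminals in a strip leads to a collection of line graphs. The strips themselves are solved by the algorithm of Fiala et al.\ or by an algorithm for circular-arc graphs. We know of no other proof of their theorem.

\subsection{Related Problems}

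The theorem of~\cite{GPV15} allows terminals to be adjacent and pairs to have a common end. This generality matters. It is used there to find an induced path or cycle through $k$ given vertices, and an induced subdivision of a graph with prescribed branch vertices. We therefore prove the theorem in the same generality.

\DP{} reduces to \IDP{} on line graphs with the same $k$ (see~\cite{GPV15}), and line graphs are claw-free. So every proof of the theorem must use or reprove the fixed-parameter tractability of \DP. Like the earlier papers, we use it.

\subsection{Our Results}

In Section~\ref{s-fpt} we prove the theorem of~\cite{GPV15} by a direct reduction to \DP, with no decomposition theorem and no algorithm for a special graph class.

The main idea is the following. Suppose that a solution path contains three consecutive vertices $a,u,b$. If some other path from $a$ to $b$ avoids $u$ and has all its neighbors in $N[a]\cup N[b]$, then we can use it instead without touching the other solution paths. We delete every non-terminal vertex $u$ that can always be bypassed in this way. A few lines show that the remaining non-terminal vertices induce a line graph (Lemma~\ref{l-cliques}). For disjoint pairs this is all that is needed, and we obtain a polynomial-time reduction. For overlapping pairs, we first show how to split a common end into two terminals without creating a claw.

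Several ingredients come from earlier work. Ending with \DP{} in the preimage of a line graph is the plan of both~\cite{FKLP12} and~\cite{GPV15}. Fiala et al.~\cite{FKLP12} already replace a vertex of a path by another common neighbor of its two neighbors, in order to eliminate $5$-holes from neighborhoods; this is a bypass of length two. Lemma~\ref{l-pre} is a variant of the preprocessing in~\cite{GPV15}. Martin et al.~\cite{MPSV} also begin by guessing which solution paths are short. The recovery of a preimage from a cover by cliques goes back to Krausz~\cite{Kr43}. To our knowledge, Lemma~\ref{l-cliques} and the treatment of common ends are new.

\section{Preliminaries}\label{s-pre}

{\bf Basic Graph Terminology.}
Graphs are finite and undirected, and input graphs are simple. We write $N(u)$ for the set of neighbors of $u$, and $N[u]=N(u)\cup\{u\}$. Vertices called non-adjacent are always distinct. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. A clique may be empty. A vertex of a path is \emph{inner} if it is not an end.

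\medskip\noindent
{\bf Claw-Free Graphs.}
In a claw-free graph no vertex has three pairwise non-adjacent neighbors. We often use this in one of the following two forms.
\begin{itemize}
\item[(F1)] If $w$ is a common neighbor of non-adjacent vertices $p$ and $q$, then $N[w]\subseteq N[p]\cup N[q]$.
\item[(F2)] If $pq$ is an edge, then $N(p)\setminus N[q]$ is a clique.
\end{itemize}

\noindent
{\bf Mutually Induced Paths.}
We adopt the conventions of~\cite{GPV15}. Terminals may be adjacent, $s_i=t_i$ is allowed, and two pairs may have one vertex in common, but not two. Paths are mutually induced if each is induced, two of them meet only in common ends, and an inner vertex of one has no neighbor on another except for their common ends. Equivalently, paths $P_1,\ldots,P_k$ form a \emph{solution} if
\begin{itemize}
\item[(S1)] $P_i$ is an induced path from $s_i$ to $t_i$;
\item[(S2)] no inner vertex of $P_i$ is a terminal or is adjacent to a terminal other than $s_i$ and $t_i$;
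\item[(S3)] the sets of inner vertices of the paths are pairwise anticomplete.
\end{itemize}
Paths with the right ends that satisfy (S2) and (S3) can be turned into a solution by taking shortcuts. An instance without pairs has the empty solution.

An instance is \emph{independent} if its terminals are pairwise non-adjacent, $s_i\neq t_i$ for all $i$, and no vertex belongs to three pairs. A terminal that belongs to two pairs is \emph{shared}. An independent instance is \emph{plain} if no terminal is shared, and \emph{spread} if no vertex is adjacent to two terminals. The paths of a solution to a plain instance are pairwise anticomplete. Each path of a solution to a spread instance has at least two inner vertices.

A \emph{gated} instance is a spread instance together with, for each shared terminal $v$, a partition of $N(v)$ into two cliques. These cliques are the \emph{gates} at $v$, and one of them is assigned to each of the two pairs containing $v$. A solution is \emph{gated} if every path leaves every shared end through the gate assigned to its pair.

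\medskip\noindent
{\bf Parameterized Complexity.}
A problem is \emph{fixed-parameter tractable} in $k$ if it can be solved in $f(k)n^{O(1)}$ time for a computable function $f$. We need one known result.

\begin{lemma}[\cite{RS95}]\label{l-RS}
For some computable function $h$, the \DP{} problem with $k$ pairs on $n$-vertex graphs can be solved in $h(k)n^3$ time.
\end{lemma}

\section{Mutually Induced Disjoint Paths}\label{s-fpt}

The first sentence of the following statement is the theorem of~\cite{GPV15}.

\begin{theorem}\label{t-main}
On claw-free graphs, \IDP{} is fixed-parameter tractable in the number $k$ of pairs. More precisely, an $n$-vertex instance can be solved in $17^kn^{O(1)}$ time plus at most $17^k$ calls to \DP, each with $O(n)$ vertices and at most $k$ pairs. If the pairs are disjoint, then polynomial time and one call suffice.
\end{theorem}

We first give the algorithm and then prove the lemmas on which it relies.

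\medskip\noindent\rule{\textwidth}{0.1mm}\\
{\sc The Algorithm and Proof of Theorem~\ref{t-main}}

\medskip\noindent
{\bf Step 1. Make the instance independent.}\\
This is done by Lemma~\ref{l-pre}. If the result is plain, as it is when the pairs are disjoint, go to Step~5.

\medskip\noindent
{\bf Step 2. Guess how the paths start.}\\
By Lemma~\ref{l-four}, partition the neighborhood of each shared terminal into four cliques. Guess which paths have just one inner vertex, and through which cliques the other paths leave their shared ends. There are at most $17^k$ guesses, and every solution follows one of them. Perform Steps 3--5 for each guess.

\medskip\noindent
{\bf Step 3. Dispose of the short paths.}\\
By Lemma~\ref{l-short}, either discard the guess or obtain a gated instance. If the gated instance has a solution, then so does the input. If some solution of the input follows the guess, then the guess is kept and the gated instance has a gated solution.

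\medskip\noindent
{\bf Step 4. Split the shared terminals.}\\
By Lemma~\ref{l-split}, obtain a plain instance that has a solution if and only if the gated instance has a gated solution.

\medskip\noindent
{\bf Step 5. Solve the plain instance.}\\
By Lemma~\ref{l-plain}, transform it into an equivalent instance of \DP, and apply Lemma~\ref{l-RS}.

\medskip\noindent
We answer {\tt Yes} if and only if some call in Step~5 does. All instances of \IDP{} that arise are claw-free and have $O(n)$ vertices and at most $k$ pairs. Apart from the calls, each guess takes polynomial time.\\
\rule{\textwidth}{0.1mm}

\medskip\noindent
Section~\ref{s-guess} covers Steps 1 and 2, and Section~\ref{s-shared} covers Steps 3 and 4. Section~\ref{s-line} covers Step~5; it contains the main idea and can be read on its own. From now on all instances of \IDP{} are claw-free.

\subsection{Independent Instances and Guesses}\label{s-guess}

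\begin{lemma}\label{l-pre}
In polynomial time we can either reject an instance correctly or make it independent, by deleting vertices, edges and pairs, without creating a claw or changing the answer.
\end{lemma}

\begin{proof}
Let $T$ be the set of terminals. Call a pair \emph{trivial} if its ends are equal or adjacent. By (S1), its path has no inner vertex.

First delete each non-terminal vertex that is adjacent to both ends of an edge of $G[T]$. By (S2), it could only be an inner vertex of the path of a trivial pair. Next delete all edges of $G[T]$. A new claw would have two formerly adjacent terminals as leaves and a non-terminal center, but such centers are gone. Then discard the trivial pairs. For each $v\in T$ that is in no remaining pair, delete $N[v]$; this is exactly the set that $v$ forbade to the remaining paths by (S2). None of these operations changes the answer.

Finally, reject if some terminal is in three pairs, since its neighbors on the three paths would be pairwise non-adjacent by (S3). \qed
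\end{proof}

\begin{lemma}\label{l-four}
Let $v$ be a shared terminal of an independent instance. In polynomial time we can either reject the instance correctly or partition $N(v)$ into four cliques.
\end{lemma}

\begin{proof}
Suppose that the two paths at $v$ in a solution start with $vpp'$ and $vqq'$. Their other ends are distinct and non-adjacent, so (S1)--(S3) show that $p'pvqq'$ is an induced path. We search for any induced path of this form and reject if there is none. Otherwise, by (F2), the sets
\[
N(v)\setminus N[p],\qquad N(v)\setminus N[q],\qquad N(p)\setminus N[p'],\qquad N(q)\setminus N[q']
\]
are cliques. A vertex of $N(v)$ in none of them would be adjacent to $v$, $p'$ and $q'$, giving a claw. So they cover $N(v)$, and we shrink them to a partition of $N(v)$. \qed
\end{proof}

Fix such a partition for every shared terminal. A \emph{guess} labels each pair as \emph{short} or \emph{long}. For each long pair $j$ and each shared end $v$ of it, the guess also names one of the four cliques at $v$, denoted $C(v,j)$. Two long pairs at $v$ must receive different cliques. There are at most $(1+4^2)^k=17^k$ guesses.

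A solution \emph{follows} the guess if the short pairs are exactly those whose path has one inner vertex, and the neighbor of $v$ on $P_j$ is in $C(v,j)$ whenever this set is defined. The neighbors of $v$ on its two paths are non-adjacent, so every solution follows some guess.

\subsection{Short Paths and Shared Terminals}\label{s-shared}

Both steps use the following way of changing the start of a path.

\begin{lemma}\label{l-exchange}
Let $v$ be a terminal of a spread instance, and take a solution. For each of its paths $vxx'\cdots$ at $v$, choose a common neighbor of $v$ and $x'$, possibly $x$ itself. If there are two such paths, assume that the chosen vertices are non-adjacent. Replacing each $x$ by the vertex chosen for its path and taking shortcuts gives a solution. Every other terminal keeps its neighbors on the paths.
\end{lemma}

\begin{proof}
Let $a$ be chosen for $P=vxx'\cdots$. As the instance is spread, $a$ is a non-terminal whose only terminal neighbor is $v$. This gives (S2) and the last assertion. By (F1), $N[a]\subseteq N[v]\cup N[x']$. Since $x'$ is an inner vertex of $P$, the old inner vertices of the other paths avoid $N[x']$. They also avoid $N[v]$, except for the neighbor of $v$ on the other path at $v$, if there is one. That vertex has been replaced by a non-neighbor of $a$. So (S3) holds too. \qed
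\end{proof}

Now fix an independent instance with graph $G$, and a guess. Let $G'$ be obtained from $G$ by deleting
\begin{itemize}
\item every vertex that is adjacent to two terminals;
\item $N[v]$, for every terminal $v$ that is in no long pair;
\item for every other shared terminal $v$, the neighbors of $v$ that are in no clique $C(v,j)$ named by the guess.
\end{itemize}
Put $D(v,j)=C(v,j)\cap V(G')$. The graph $G'$ with the long pairs is a spread instance. Taking the sets $D(v,j)$ as gates at the terminals that are still shared makes it a gated instance.

A \emph{selection} chooses, for each short pair $i$, a common neighbor $w_i$ of $s_i$ and $t_i$ in $G$, such that
\begin{itemize}
\item[(W1)] the vertices $w_i$ are pairwise non-adjacent;
\item[(W2)] if a short pair $i$ and a long pair $j$ have a common end $v$, then $w_i$ has a non-neighbor in $D(v,j)$.
\end{itemize}
We discard the guess if there is no selection.

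\begin{lemma}\label{l-short}
The following statements hold.
\begin{itemize}
\item[(a)] We can decide in polynomial time whether a selection exists.
\item[(b)] If a solution for $G$ follows the guess, then a selection exists and $G'$ has a gated solution.
\item[(c)] If a selection exists and $G'$ has a solution, then $G$ has a solution.
\end{itemize}
\end{lemma}

\begin{proof}
Any common neighbor $w_i$ of $s_i$ and $t_i$ has no third terminal neighbor, and $N[w_i]\subseteq N[s_i]\cup N[t_i]$, both by (F1).

(a) It follows that candidates for two different short pairs are distinct, and can be adjacent only if the pairs have a common end. The relation of having a common end arranges the short pairs into paths and cycles. Condition (W2) restricts each $w_i$ separately, and (W1) only concerns consecutive pairs. So dynamic programming along each path and cycle decides the question; on a cycle we first try all choices for one pair.

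(b) The paths of the long pairs lie in $G'$ by (S1) and (S2), and they form a gated solution. The inner vertices of the other paths form a selection: the non-neighbor required in (W2) is the neighbor of $v$ on $P_j$.

(c) Fix a selection. Take a solution for $G'$ with as few inner vertices as possible that are adjacent to selected vertices. If there are none, adding the paths $s_iw_it_i$ gives a solution for $G$.

So suppose that an inner vertex $x$ of $P_j$ is adjacent to $w_i$. Then $x$ is adjacent to an end $v$ of pair $i$. Since $x$ was not deleted, $v$ is a terminal of $G'$, and by (S2) it is an end of $P_j$. Thus $v$ is the unique common end of pairs $i$ and $j$, and $P_j=vxx'\cdots$. The vertex $x'$ is inner too, so if it were adjacent to $w_i$, the same argument would make it adjacent to $v$. Hence $x'$ and $w_i$ are non-adjacent.

By (W2), some $a\in D(v,j)$ is non-adjacent to $w_i$. It is adjacent to $x$, as $N_{G'}(v)=D(v,j)$ is a clique. Now (F1), applied to the common neighbor $x$ of $w_i$ and $x'$, shows that $a$ is adjacent to $x'$. By Lemma~\ref{l-exchange} we can replace $x$ by $a$ in the solution for $G'$. The only terminal neighbor of $a$ is $v$, and $i$ is the only short pair at $v$, so $a$ is adjacent to no selected vertex. This contradicts the choice of the solution. \qed
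\end{proof}

Next we split each shared terminal into one terminal for each gate. Edges between the gates could then create claws, so we first delete some vertices.

\begin{lemma}\label{l-split}
Given a gated instance with $n$ vertices and $k$ pairs, we can construct in polynomial time a plain claw-free instance with at most $n+k$ vertices and $k$ pairs that has a solution if and only if the given instance has a gated solution.
\end{lemma}

\begin{proof}
Let $v$ be a shared terminal with gates $A$ and $B$, in either order. For $x\in N(v)$, put $O(x)=N(x)\setminus N[v]$. This is a clique by (F2). We apply two rules as long as possible, at all shared terminals.

\medskip\noindent
{\bf Rule 1.} If $y\in B$ is adjacent to every vertex of $A$, delete $y$.

\smallskip\noindent
{\bf Rule 2.} If $x\in A$ and $y\in B$ are adjacent, $y$ has a non-neighbor $a\in A$, and $O(y)\not\subseteq O(x)$, delete $x$.

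\medskip\noindent
By (S3), no gated solution uses a vertex deleted by Rule~1. For Rule~2, suppose that a gated solution uses $x$; we find one that does not. Its paths at $v$ have the form $vxx'x''\cdots$ and $vzz'\cdots$ with $z\in B$. The vertices $x,x',z,z'$ are inner, and $x''$ is inner or is a terminal outside the other pair. Hence
\[
z'\,z\,v\,x\,x'\,x''
\]
is an induced path. The vertex $y$ is not on it, and is adjacent to $z$, $v$ and $x$.

We claim that $y$ is not adjacent to $x'$. Suppose it is. Then $y$ is adjacent to neither $x''$ nor $z'$, as otherwise $\{z,x,x''\}$ or $\{z',v,x'\}$ would be the leaves of a claw at $y$. Take $c\in O(y)\setminus O(x)$. It is adjacent to $y$ but to neither $v$ nor $x$, and it is not on the displayed path. By (F1),
\[
N[y]\subseteq N[v]\cup N[x']\quad\text{and}\quad N[y]\subseteq N[x]\cup N[z],
\]
so $c$ is adjacent to $x'$ and $z$. Again by (F1),
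\[
N[x']\subseteq N[x]\cup N[x'']\quad\text{and}\quad N[z]\subseteq N[v]\cup N[z'],
\]
so $c$ is adjacent to $x''$ and $z'$. Now $y,x'',z'$ are the leaves of a claw at $c$. This proves the claim.

By the claim and (F1), $N[x]\subseteq N[y]\cup N[x']$. So $a$ is adjacent to $x'$. If $a$ is not adjacent to $z$, replace $x$ by $a$. Suppose that $a$ is adjacent to $z$. It is not adjacent to $z'$, since it already has the neighbors $v$ and $x'$. Hence $N[z]\subseteq N[a]\cup N[z']$, and so $y$ is adjacent to $z'$. Replace $x$ by $a$ and $z$ by $y$. In both cases Lemma~\ref{l-exchange} gives a gated solution that avoids $x$.

When neither rule applies, every edge $xy$ between two gates $A,B$ at a shared terminal $v$ satisfies $O(x)=O(y)$. Replace each such $v$ by two non-adjacent terminals $v_A$ and $v_B$, with neighborhoods $A$ and $B$, and give each of them to the pair that owns its gate. The instance becomes plain, and its solutions correspond exactly to the gated solutions.

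A claw in the new graph must contain a new terminal, say $v_A$. Since $A$ is a clique, $v_A$ is a leaf, the center is some $x\in A$, and the other two leaves lie in $O(x)\cup(N(x)\cap B)$. But this set is a clique: $O(x)$ and $B$ are cliques, and $O(y)=O(x)$ for each $y\in N(x)\cap B$. So the new graph is claw-free. \qed
\end{proof}

\subsection{Bypasses and Line Graphs}\label{s-line}

A \emph{bypass} of an induced path $aub$ is a path from $a$ to $b$ that avoids $u$ and whose vertices $w$ all satisfy
\[
N[w]\subseteq N[a]\cup N[b].
\]
A vertex $u$ is \emph{essential} if some induced path $aub$ has no bypass. We can test this in polynomial time, by one graph search for each choice of $a$ and $b$.

\begin{lemma}\label{l-bypass}
In a plain instance, deleting a non-terminal vertex $u$ that is not essential does not change the answer.
\end{lemma}

\begin{proof}
Suppose that a solution path $P$ contains $u$, between $a$ and $b$. Replace $aub$ by a bypass. The other solution paths avoid $N[a]\cup N[b]$, so they are anticomplete to the bypass. The resulting walk contains an induced path between the ends of $P$, and this gives a solution without $u$. \qed
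\end{proof}

For each essential vertex $u$, fix an induced path $aub$ with no bypass. We call $N[u]\cap N[a]$ and $N[u]\cap N[b]$ the \emph{sides} of $u$.

\begin{lemma}\label{l-cliques}
Let $u$ be an essential vertex of a claw-free graph.
\begin{itemize}
\item[(a)] The sides of $u$ are maximal cliques, with union $N[u]$ and intersection $\{u\}$.
\item[(b)] If a side of $u$ contains an essential vertex $x$, then it is also a side of $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A=N[u]\cap N[a]$ and $B=N[u]\cap N[b]$ be the sides of $u$.

(a) By (F1), $A\cup B=N[u]$. Also by (F1), any common neighbor $w\ne u$ of $a$ and $b$ would give a bypass $awb$. So $A\cap B=\{u\}$. Hence $A\setminus\{u\}=N(u)\setminus N[b]$, and $A$ is a clique by (F2). It is maximal because it contains every clique that contains $u$ and $a$. The same holds for $B$.

(b) We may assume that $x\in A\setminus\{u\}$. By (a), some side $C=N[x]\cap N[c]$ of $x$ contains $u$; here $c$ is a neighbor of $x$. If $a\in N[c]$, then the clique $C$ contains $u$ and $a$. So $C\subseteq A$, and $C=A$ by maximality.

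Suppose that $a\notin N[c]$. Then $c\in N[u]\setminus A=B\setminus\{u\}$. Since also $x\notin N[b]$, the sequence $axcb$ is a path that avoids $u$. Applying (F1) to the induced paths $axc$ and $xcb$ gives
\[
N[x]\subseteq N[a]\cup C\qquad\text{and}\qquad N[c]\subseteq C\cup N[b].
\]
As $C$ is a clique containing $u$, we have $C\subseteq N[u]\subseteq N[a]\cup N[b]$. So $axcb$ is a bypass of $aub$, a contradiction. \qed
\end{proof}

\begin{lemma}\label{l-plain}
A plain instance with $n$ vertices can be transformed in polynomial time into an equivalent instance of \DP{} with at most $2n$ vertices and the same number of pairs.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l-bypass} until every non-terminal vertex of the graph $G$ is essential. Let $\mathcal K$ be the set of all sides of non-terminal vertices. Each $K\in\mathcal K$ is a clique, so it contains at most one terminal. Let $\nu(K)$ be that terminal if there is one, and let $\nu(K)=K$ otherwise.

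Define a multigraph $H$ whose \emph{nodes} are the terminals and the members of $\mathcal K$ that contain no terminal. Each non-terminal vertex $x$ of $G$, with sides $A$ and $B$, becomes an edge of $H$ between $\nu(A)$ and $\nu(B)$. These nodes differ, as $A\cap B=\{x\}$. We keep the terminal pairs. Parallel edges do not affect the answer to \DP{} and may be dropped at the end.

Put $\varphi(x)=\{\nu(A),\nu(B)\}$ for such a vertex $x$, and $\varphi(t)=\{t\}$ for a terminal $t$. Two properties hold for all vertices $x,y$ of $G$.
\begin{itemize}
\item[(H1)] If $\varphi(x)$ contains a clique $K$, then $x\in K$. If it contains a terminal $t$, then $x\in N[t]$.
\item[(H2)] If $x$ and $y$ are adjacent, then $\varphi(x)\cap\varphi(y)\neq\emptyset$.
\end{itemize}
The first is immediate. For the second, we may assume that $x$ is not a terminal. By Lemma~\ref{l-cliques}(a), $y$ lies in a side $K$ of $x$. Then $\nu(K)\in\varphi(y)$, by definition if $y$ is a terminal and by Lemma~\ref{l-cliques}(b) otherwise.

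Let $P_1,\ldots,P_k$ be a solution for $G$, and let $V_i$ be the union of the sets $\varphi(x)$ for $x$ on $P_i$. By (H2), $H[V_i]$ is connected, and it contains $s_i$ and $t_i$. By (H1), a clique in $V_i$ meets $P_i$, and a terminal in $V_i$ is an end of $P_i$. As the paths are pairwise anticomplete, the sets $V_i$ are pairwise disjoint. So $H$ has the required disjoint paths.

Conversely, let $Q_1,\ldots,Q_k$ be vertex-disjoint paths in $H$ that join the pairs. No inner node of $Q_i$ is a terminal, because every terminal is an end of one of these paths. So by (H1), the sequence consisting of $s_i$, the edges of $Q_i$ in order, and $t_i$ is a path $P_i$ in $G$. Every vertex $x$ of $P_i$ has $\varphi(x)\subseteq V(Q_i)$. Hence the paths $P_i$ are disjoint, and by (H2) they are pairwise anticomplete. Taking shortcuts gives a solution for $G$. \qed
\end{proof}

This completes the proof of Theorem~\ref{t-main}.

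\section{Conclusions}\label{s-con}

We proved that \IDP{} is fixed-parameter tractable on claw-free graphs, using only local arguments and the algorithm for \DP. The applications in~\cite{GPV15} to induced paths, cycles and subdivisions through given vertices invoke the theorem only through its statement, so they can use this algorithm as well.

Our reduction takes polynomial time when the pairs are disjoint. We do not know whether the guessing can also be avoided when terminals are shared. In Lemmas~\ref{l-four}, \ref{l-short} and~\ref{l-split} we used the assumption of~\cite{GPV15} that two pairs have at most one common vertex. The version with repeated pairs, which is posed as an open problem there, is not covered by our proof.

\end{document}
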